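\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\Obj}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Faster Approximation Schemes for Dominating Set in Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the time needed to find a near-minimum dominating set in the intersection graph of $n$ disks of arbitrary radii. Gibson and Pirwani obtained a $(1+\eps)$-approximation by local search in time $n^{O(1/\eps^2)}$, and asked whether the exponent can be lowered to $O(1/\eps)$. We show that it can, by giving a deterministic scheme that runs in time $2^{O(\eps^{-2}\log(2/\eps))}\,n^{O(1/\eps)}$. We obtain the same bound for hitting disks with points, covering points with disks or with half-spaces in $\mathbb{R}^3$, distance-$r$ domination in planar graphs, and maximum independent set of pseudo-disks. The covering results all come from one theorem: in any set system with planar supports, approximating set cover within $1+\eps$ reduces, in time $f(\eps)\,n^{O(1)}$, to solving exactly sub-instances whose optimum is $O(1/\eps^2)$. In particular, such a problem has an efficient PTAS if and only if it is fixed-parameter tractable.
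\end{abstract}

\section{Introduction}
A finite family of disks in the plane defines a {\em disk graph}, with a vertex for each disk and an edge for each pair of disks that meet. In the {\em minimum dominating set} (MDS) problem we are to choose as few disks as possible so that every disk meets a chosen one. This is a set cover problem, as are its closest relatives: hitting given disks with given points, and covering given points with given disks or half-spaces.

When the radii are arbitrary, the known polynomial-time approximation schemes (PTASs) for these problems use {\em local search}. The method is due to Mustafa and Ray \cite{MR10} and to Chan and Har-Peled \cite{CH12}, and it was applied to MDS by Gibson and Pirwani \cite{GP10}. One repeatedly exchanges at most $b$ objects of the current solution for a better selection. A planar graph relating the current solution to an optimal one shows that $b=O(1/\eps^2)$ suffices, and trying all exchanges takes time $n^{O(1/\eps^2)}$. The analysis has since been carried to many other objects \cite{BGRR18,RR20,BRR26}.

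To our knowledge, the exponent for the problems above has not been improved. Jartoux and Mustafa \cite{JM18} showed that local search needs exchanges of size $\Omega(1/\eps^2)$, and Bus et al.\ \cite{BGMR17} gave faster algorithms for very small exchanges, which yield constant factors. For unit disks, on the other hand, shifting attains the exponent $O(1/\eps)$. Marx \cite{Marx07} showed that even there a scheme with running time $2^{(1/\eps)^{O(1)}}n^{O((1/\eps)^{1-\delta})}$, for any $\delta>0$, would refute the exponential time hypothesis;\footnote{The standing of this hypothesis has recently been challenged; see \cite{SH26}. Nothing we prove depends on it.} see also \cite{CKO26}. Gibson and Pirwani ended their paper with two questions. One, on a constant-factor approximation for weighted MDS, was settled by Chan et al.\ \cite{CGKS12}. The other asks whether the exponent $O(1/\eps)$ is attainable for arbitrary radii.

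\paragraph{Results:}
We answer this question affirmatively, with a deterministic scheme whose running time is
\begin{equation}\label{eq:time}
2^{O(\eps^{-2}\log(2/\eps))}\cdot n^{O(1/\eps)}.
\end{equation}
This meets Marx's conditional bound, and it is simply $n^{O(1/\eps)}$ whenever $\eps\ge \log\log n/\log n$. We obtain the same running time for hitting disks, for covering by disks or by half-spaces in $\mathbb{R}^3$, and for covering by balls in a planar graph (Theorem~\ref{thm:geom}). We also obtain it for maximum independent set of pseudo-disks (Theorem~\ref{thm:pack}), the problem of \cite{CH12}.

The covering results follow from a theorem that involves no geometry (Theorem~\ref{thm:main}). In any set system with {\em planar supports}, the structure behind the local search analyses in \cite{RR20}, a $(1+\eps)$-approximate cover can be found in time $f(\eps)\,n^{O(1)}$ with an oracle for sub-instances of optimum $O(1/\eps^2)$. The exponent of $n$ here does not depend on $\eps$. Thus every improvement in exact algorithms for such a problem passes to its approximation scheme, and the problem has an efficient PTAS exactly when it is fixed-parameter tractable (Corollary~\ref{cor:eptas}). The reduction is similar in spirit to an approximate Turing kernel \cite{HKP20}, except that it bounds the optimum of a query and not its size.

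An exchange removes a family $X$ and inserts a family $Y$. Once $X$ is known, the algorithm of Marx and Pilipczuk \cite{MP22} finds $Y$ in time $n^{O(\sqrt b)}$. The obstacle is that there are $n^{\Theta(b)}$ choices of $X$. In graphs of bounded degree one can avoid this by trying only connected exchanges (see Fellows et al.\ \cite{FFL12}). Here, however, the planar graph in which $X$ is local depends on the unknown optimum, and the candidate disks may tie every pair of current disks together.

Our remedy is to make the solution slightly worse before improving it. We call two current sets {\em linked} if some candidate set shares an element with each. Our main new ingredient is a crossing lemma for links, of the same form as the crossing lemma for graph drawings \cite{ACNS82}. It implies that greedily adding a few sets to the cover leaves a link graph of polylogarithmic average degree. Its proof uses the sampling technique of Clarkson and Shor \cite{CS89}. After this step only $f(\eps)\,n^{O(1)}$ choices of $X$ matter. Either the exchanges recover more than we added, or the cover was already nearly optimal.

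Section~\ref{sec:cover} proves the general theorem, Section~\ref{sec:geom} applies it, and Section~\ref{sec:pack} treats independent set. Throughout, $0<\eps\le 1$ and all objects have unit cost.

\section{The Covering Case: Local Search on a Sparse Graph}
\label{sec:cover}

We are given a set $U$ of elements and a family $\Sets$ of subsets that covers $U$. Let $n=|U|+|\Sets|\ge 3$, and let $\opt$ be the size of a smallest cover. A {\em support} of a subfamily $\mathcal F\subseteq\Sets$ is a simple graph on $\mathcal F$ in which, for every $u\in U$, the members containing $u$ (if any) induce a connected subgraph. The system {\em has planar supports} if every subfamily has a planar support. In that case every list of members of $\Sets$, repetitions allowed, also has one: attach each extra copy of a set as a leaf to the first copy. Note that if exactly two members of a list contain some element, then they are adjacent in every support.

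A {\em $b$-oracle} receives $W\subseteq U$ and an integer $j<b$. It returns at most $j$ members of $\Sets$ that cover $W$, or reports that this is impossible. Our algorithm uses such an oracle, but it never computes a support.

\subsection{The Algorithm}
\label{sec:algo}

Let $c_0=2^{20}$, let $c_1$ be the constant of Theorem~\ref{thm:division} below, and put
\[
\eta=\frac{\eps}{12},\quad
b=\left\lceil \frac{c_1^2}{\eta^2}\right\rceil,\quad
t=\left\lceil \frac{\ln n}{\eta}\right\rceil,\quad
M=\left\lceil \frac{96\,c_0\, b\ln^2 n}{\eta}\right\rceil,\quad
\Delta=\left\lceil \frac{2M}{\eta}\right\rceil .
\]

\paragraph{Links.}
Let $B$ be a cover, with its members in a fixed order, and let $W\subseteq U$. A {\em witness} for a pair $a<a'$ of members of $B$ is a triple $(u,s,u')$ with
\[
s\in\Sets,\qquad u\in W\cap a\cap s,\qquad u'\in W\cap a'\cap s .
\]
We allow $u=u'$ and $s\in B$. A pair that has a witness is a {\em link}, and $L(W)$ is the graph on $B$ whose edges are the links. A set {\em hits} the witness $(u,s,u')$ if it contains $u$ or $u'$. For a link $e$ and a set $q\in\Sets$, let $\phi_e(q)$ be the fraction of the witnesses of $e$ that $q$ hits.

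\paragraph{Local Search.}
We start with $B=\Sets$ and work in rounds. A round, with $k=|B|$, has four steps.
\begin{enumerate}
\item Call an element {\em deep} if more than $t$ members of $B$ contain it. Cover the deep elements by a family $F_1\subseteq B$, always taking a member that covers the most remaining ones. Let $W$ be the set of all elements not covered by $F_1$.
\item Let $Q=\emptyset$. While $L(W)$ has more than $Mk$ edges, choose $q\in\Sets$ maximizing $\sum_e\phi_e(q)$, add $q$ to $Q$, and delete its elements from $W$.
\item Let $L$ be the final graph $L(W)$, and let $F_2$ be its set of vertices of degree more than $\Delta$.
\item Let $C=B\cup Q$, and let $A=B\setminus(F_1\cup F_2\cup Q)$ be the {\em active} sets. For $X\subseteq A$, write $U_X$ for the set of elements not covered by $C\setminus X$. As long as some $X\subseteq A$ with $1\le |X|\le b$ is connected in $L$ and the oracle finds a cover $Y$ of $U_X$ with $|Y|<|X|$, perform the exchange
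\[
C\leftarrow (C\setminus X)\cup Y,\qquad A\leftarrow A\setminus(X\cup Y).
\]
\end{enumerate}
If now $|C|<k$, we begin a new round with $B=C$. Otherwise we return $B$.

Throughout Step 4, $C$ is a cover and $A\subseteq B\cap C$. An exchange lowers $|C|$ by at least one, and it replaces the inactive part $C\setminus A$ by $(C\setminus A)\cup Y$.

\paragraph{Running Time.}
There are at most $n$ rounds and at most $n$ exchanges in each. Steps 1--3 take polynomial time, since there are at most $n^3$ witnesses for each link and every iteration of Step 2 deletes an element.

The graph $L[A]$ has maximum degree at most $\Delta$. A connected set of at most $b$ vertices is the vertex set of a walk of length at most $2b-2$, so there are at most $n\Delta^{2b}$ candidates for $X$. We have $\Delta=O(\eps^{-4}\ln^2 n)$, and $(\ln n)^x\le x!\,n$ for every positive integer $x$. Hence $\Delta^{2b}\le 2^{O(b\log b)}n$. Both the time spent outside the oracle and the number of oracle calls are therefore $2^{O(b\log b)}n^{O(1)}$.

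\subsection{Approximation Ratio}
\label{sec:ratio}

\begin{theorem}
\label{thm:main}
Suppose that $(U,\Sets)$ has planar supports. Given a $b$-oracle, where $b=O(1/\eps^2)$, the algorithm above returns a cover of size at most $(1+\eps)\opt$. It is deterministic, and its running time and number of oracle calls are $2^{O(\eps^{-2}\log(2/\eps))}\,n^{O(1)}$.
\end{theorem}

The proof rests on the fact that Step 2 adds very few sets.

\begin{lemma}[{\bf Sparsity Condition}]
\label{lem:sparse}
In every round, $|Q|\le \eta k/b$.
\end{lemma}

We prove this lemma in Section~\ref{sec:sparse} and derive the theorem from it in Section~\ref{sec:proof}.

\subsection{Establishing the Sparsity Condition}
\label{sec:sparse}

We first bound the number of links when each witnessing set meets few members of $B$. We then remove this restriction, at the price of counting how often witnesses hit one another. Finally we analyze the greedy choice in Step 2.

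\paragraph{Subdivisions.}
The {\em $1$-subdivision} of a simple graph is obtained by placing one new vertex on each edge. The following is a standard kind of estimate for sparse graphs.

\begin{claim}
\label{claim:subdiv}
A graph with $\nu$ vertices and more than $160\nu$ edges contains the $1$-subdivision of a nonplanar graph as a subgraph.
\end{claim}

\begin{proof}
Take a bipartite subgraph with more than $80\nu$ edges, and repeatedly delete vertices of degree at most $80$. A nonempty bipartite graph of minimum degree more than $80$ remains. Call its sides $P$ and $P'$, where $|P|\le|P'|$.

Put each vertex of $P$ into $P_0$ independently with probability $1/8$. Call a vertex of $P'$ {\em good} if it has at least five neighbors in $P_0$. Among any $80$ of its neighbors, the number in $P_0$ has mean $10$ and variance less than $9$. By Chebyshev's inequality, the vertex is good with probability at least $3/4$. Since $\frac34|P'|>\frac38|P|$, we can fix $P_0$ so that there are more than $3|P_0|$ good vertices.

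Go through the good vertices, giving each a pair of its neighbors in $P_0$ that has not been given out before. The pairs form a graph $J$ whose $1$-subdivision is a subgraph. If the process never fails, $J$ has more than $3|P_0|$ edges. If it fails at some vertex, then $J$ contains $K_5$ on five neighbors of that vertex. In both cases $J$ is nonplanar.
\end{proof}

\paragraph{Counting Links.}
In the next two lemmas, $B\subseteq\Sets$ has $k$ members and $E$ is a set of links, each with one chosen witness $(u_e,s_e,u'_e)$. We call $u_e$ and $u'_e$ the {\em elements of} $e$.

\begin{lemma}
\label{lem:touch}
Let $W_1\subseteq U$ contain the elements of all links in $E$. Say that $f\in E$ {\em touches} $a\in B$ if $s_f\cap a\cap W_1\neq\emptyset$. If every link in $E$ touches at most $d$ members of $B$, where $d\ge1$, then $|E|\le 652\,dk$.
\end{lemma}

\begin{proof}
Form $B'\subseteq B$ by sampling each member independently with probability $p=1/(2d)$. Every link touches its own two ends. Call a link {\em clean} if both ends are sampled and no other member that it touches is sampled. This has probability at least $p^2(1-p)^d\ge p^2/2$. The definition gives the following.
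\begin{quote}
$(*)$ If $g$ is clean and $u\in s_g\cap W_1$, then every member of $B'$ containing $u$ is an end of $g$.
\end{quote}

Suppose that a clean link has an element lying in both of its ends. By $(*)$, no other member of $B'$ contains that element, so the link is an edge of a fixed planar support of $B'$. There are at most $3|B'|$ such links.

Let $\Gamma$ be the graph on $B'$ formed by the remaining clean links. For an edge $f$ of $\Gamma$ and an end $a$ of $f$, let $u_{f,a}$ be the element of $f$ that lies in $a$. By $(*)$, $a$ is the only member of $B'$ containing $u_{f,a}$, and every clean link $g$ with $u_{f,a}\in s_g$ has $a$ as an end.

Suppose that a subgraph $\Sigma$ of $\Gamma$ is the $1$-subdivision of a graph $J$. We show that $J$ is planar. Consider the list consisting of the vertices of $\Sigma$ together with a separate copy of $s_f$ for each edge $f$ of $\Sigma$. Let $G$ be a planar support of this list. For a vertex $a$ of $\Sigma$ put
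\[
K_a=\{a\}\cup\{s_f : f \text{ is an edge of $\Sigma$ incident to } a\}.
\]
If $f$ is incident to $a$, then the members of the list containing $u_{f,a}$ include $a$ and $s_f$, and they all belong to $K_a$. They induce a connected subgraph of $G$. Hence $G[K_a]$ is connected.

The sets $K_a$ with $a\in V(J)$ are pairwise disjoint and contain no subdividing vertex. Let $c$ be the vertex that subdivides an edge $aa'$ of $J$. Then $K_c=\{c,s_f,s_g\}$ with $s_f\in K_a$ and $s_g\in K_{a'}$. As $G[K_c]$ is connected, $s_f$ and $s_g$ are adjacent to each other or are both adjacent to $c$. So $J$ is a minor of $G$, and is planar.

By Claim~\ref{claim:subdiv}, $\Gamma$ has at most $160|B'|$ edges. There are thus at most $163|B'|$ clean links. Taking expectations gives $|E|\,p^2/2\le 163\,pk$, which is the stated bound.
\end{proof}

\begin{lemma}[{\bf Crossing Lemma for Links}]
\label{lem:cross}
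Let $m=|E|$, and suppose that each element of each link lies in at most $t$ members of $B$. Let $Z$ be the number of ordered pairs $(e,f)\in E^2$, with $e=f$ allowed, such that $s_f$ hits the chosen witness of $e$. If $m\ge c_0tk$, then
\[
Z\ge \frac{m^3}{c_0k^2}.
\]
\end{lemma}

\begin{proof}
Let $D=2Z/m$. The pairs $(e,e)$ show that $D\ge2$. Let $E_1$ consist of the links whose witness is hit by $s_f$ for at most $D$ links $f$, so that $|E_1|\ge m/2$. Let $W_1$ be the set of elements of the links in $E_1$. Each $u\in W_1$ lies in $s_f$ for at most $D$ links $f$, and in at most $t$ members of $B$.

Define touching with respect to $W_1$, and let $N$ be the number of touching pairs $(f,a)\in E_1\times B$. Independently, sample each $f\in E_1$ with probability $1/(2D)$ and each $a\in B$ with probability $1/(2t)$. Form the list of the sampled members of $B$ and a separate copy of $s_f$ for each sampled $f$.

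For a touching pair $(f,a)$, fix $u\in s_f\cap a\cap W_1$. With probability at least
\[
\frac1{2D}\cdot\frac1{2t}\cdot\Bigl(1-\frac1{2D}\Bigr)^{D}\Bigl(1-\frac1{2t}\Bigr)^{t}\ \ge\ \frac{1}{16Dt},
\]
the members of the list containing $u$ are exactly $s_f$ and $a$. They are then adjacent in a planar support of the list. A planar graph has at most three times as many edges as vertices, so
\[
\frac{N}{16Dt}\le 3\Bigl(\frac{m}{2D}+\frac{k}{2t}\Bigr),
\qquad\text{that is,}\qquad N\le 24(mt+kD).
\]

Let $d=96(t+kD/m)$. At most $N/d\le m/4$ links of $E_1$ touch more than $d$ members. Lemma~\ref{lem:touch} applies to the other links of $E_1$, of which there are at least $m/4$. Since $4\cdot652\cdot96\le c_0/4$, it gives
\[
m\ \le\ \frac{c_0}{4}\,k\Bigl(t+\frac{2kZ}{m^2}\Bigr)\ \le\ \frac m4+\frac{c_0k^2Z}{2m^2}.
\]
The lemma follows.
\end{proof}

\paragraph{The Greedy Choice.}
Hitting one witness need not destroy a link, because a link can have many witnesses. We therefore measure progress by the logarithms of their numbers.

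\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Consider an iteration of Step 2, in which $L(W)$ has $m>Mk$ edges. Let $h=\max_{q\in\Sets}\sum_e\phi_e(q)$. Choose a witness for each link uniformly and independently at random. For $e\ne f$, conditioned on $s_f$, the set $s_f$ hits the witness of $e$ with probability $\phi_e(s_f)$. Hence the expected value of $Z$ is at most $m+mh$.

No element of $W$ is deep, and $M\ge c_0t$, so Lemma~\ref{lem:cross} applies to every outcome. Using $m^2/k^2>M^2\ge 2c_0$, we get
\[
h\ \ge\ \frac{m^2}{c_0k^2}-1\ \ge\ \frac{m^2}{2c_0k^2}\ \ge\ \frac{mM}{2c_0k}.
\]

Let $N_e\le n^3$ be the number of witnesses of a link $e$, and let
\[
\Phi=\sum_e\ln(1+N_e).
\]
Then $1\le\Phi\le 4m\ln n\le n^3$. Deleting the elements of $q$ from $W$ destroys exactly the witnesses that $q$ hits, and creates none. The term of $e$ therefore falls by
\[
-\ln\Bigl(1-\frac{\phi_e(q)N_e}{1+N_e}\Bigr)\ \ge\ \frac{\phi_e(q)}2 .
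\]
So the iteration lowers $\Phi$ by at least $h/2\ge \Phi M/(16c_0k\ln n)$.

We have $\Phi\le n^3$ before the first iteration and $\Phi\ge1$ before the last. It follows that
\[
|Q|\ \le\ 1+\frac{48c_0k\ln^2 n}{M}\ \le\ 1+\frac{\eta k}{2b}.
\]
If there is any iteration at all, then $k^2/2>Mk$, so $k>2M\ge 2b/\eta$ and the first term is at most the second. Thus $|Q|\le\eta k/b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We use the planar separator theorem in the following form.

\begin{theorem}[Frederickson \cite{Fre87}]
\label{thm:division}
There is a constant $c_1\ge1$ with the following property. For every integer $b\ge2$, every planar graph on $\nu$ vertices has vertex sets $V_1,\dots,V_p$ of size at most $b$ such that every vertex lies in one of them, every edge has both ends in one of them, and $\sum_i|\partial V_i|\le c_1\nu/\sqrt b$. Here $\partial V_i$ is the set of vertices of $V_i$ that also lie in some other $V_j$.
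\end{theorem}

Consider the last round, and let $C$ and $A$ have their final values. We bound the inactive and the active sets separately.

\paragraph{The Inactive Sets.}
In Step 1, each chosen set covers more than a fraction $t/k$ of the remaining deep elements, so $|F_1|\le\lceil (k/t)\ln n\rceil$. If a deep element exists then $k>t$. In all cases, therefore, $|F_1|\le 2\eta k$. In Step 3, $|F_2|\le 2Mk/\Delta\le\eta k$.

Step 4 begins with $|C|\le k+|Q|$ and, this being the last round, ends with $|C|\ge k$. So it makes at most $|Q|$ exchanges, and each adds at most $b-1$ inactive sets. By Lemma~\ref{lem:sparse},
\begin{equation}\label{eq:inactive}
|C\setminus A|\ \le\ |F_1|+|F_2|+b|Q|\ \le\ 4\eta k .
\end{equation}

\paragraph{The Active Sets.}
Let $W^*$ be the set of elements not covered by $C\setminus A$. The family $A$ covers $W^*$. Also $W^*\subseteq W$, because $F_1\cup Q\subseteq C\setminus A$. For $X\subseteq A$, the set $U_X$ consists of the elements of $W^*$ not covered by $A\setminus X$.

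\begin{claim}
\label{claim:local}
If $X\subseteq A$ and $|X|\le b$, then every cover of $U_X$ has at least $|X|$ sets.
\end{claim}

\begin{proof}
Let $X_1,\dots,X_r$ be the components of $L[X]$. Since Step 4 has stopped, every cover of $U_{X_i}$ has at least $|X_i|$ sets, and $U_{X_i}\subseteq U_X$. Suppose a set $s$ contains both $u\in U_{X_i}$ and $u'\in U_{X_j}$, where $i\neq j$. Then $u$ lies in a member of $X_i$ and $u'$ in a member of $X_j$, and both elements are in $W$. These two members are linked through $s$, which is impossible. So no set helps to cover two of the $U_{X_i}$, and the lower bounds add up.
\end{proof}

What remains is the usual analysis of local search \cite{MR10,CH12}. Let $R$ be an optimal cover of $U$, and apply Theorem~\ref{thm:division} to a planar support of $A\cup R$. Put
\[
X_i=(A\setminus R)\cap(V_i\setminus\partial V_i),\qquad Y_i=(R\setminus A)\cap V_i .
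\]
We check that $Y_i$ covers $U_{X_i}$. For $u\in U_{X_i}$, the members of $A\cup R$ containing $u$ belong to $X_i\cup(R\setminus A)$, and both kinds occur. They induce a connected subgraph, so one of them in $X_i$ is adjacent to one of them in $R\setminus A$. The first lies only in $V_i$, so the second lies in $Y_i$.

Claim~\ref{claim:local} now gives $|X_i|\le|Y_i|$. Summing over $i$,
\[
|A\setminus R|\ \le\ |R\setminus A|+\sum_i|\partial V_i|\ \le\ |R\setminus A|+\eta(|A|+|R|).
\]
As $|A|,|R|\le k$, we get $|A|\le\opt+2\eta k$. Together with (\ref{eq:inactive}), this yields
\[
k\ \le\ |C|\ \le\ \opt+6\eta k\ =\ \opt+\eps k/2 .
\]
Hence $k\le(1+\eps)\opt$. The running time was bounded in Section~\ref{sec:algo}, so Theorem~\ref{thm:main} is proved. \qed

\medskip
A PTAS is {\em efficient} if it runs in time $f(\eps)\,n^{O(1)}$. Set cover is {\em fixed-parameter tractable} on a class of instances if one can decide in time $g(j)\,n^{O(1)}$ whether $j$ sets suffice.

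\begin{corollary}
\label{cor:eptas}
Consider a class of set systems with planar supports that is closed under deleting elements. Set cover has an efficient PTAS on this class if and only if it is fixed-parameter tractable on it.
\end{corollary}

\begin{proof}
A decision algorithm provides the oracle: try each set, delete its elements, and ask whether $j-1$ sets cover the rest. Theorem~\ref{thm:main} then gives an efficient PTAS. The converse is well known \cite{CT97}: run the scheme with $\eps=1/(j+1)$.
\end{proof}

\section{Disks, Balls and Half-spaces}
\label{sec:geom}

In this section, all input numbers are rational and $n$ is the size of the input.

\begin{theorem}
\label{thm:geom}
Each of the following problems has a deterministic $(1+\eps)$-approximation algorithm with running time $(\ref{eq:time})$.
\begin{enumerate}
\item[(i)] Given a planar graph with positive edge lengths, a family of balls of arbitrary radii in its shortest-path metric, and a set of client vertices, cover the clients with the fewest balls.
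\item[(ii)] Given two families of disks in the plane, where radius zero is allowed, choose the fewest disks of the first family so that every disk of the second meets a chosen one.
\item[(iii)] Given points and closed half-spaces in $\mathbb{R}^3$, cover the points with the fewest half-spaces.
\end{enumerate}
\end{theorem}

Problem (i) includes distance-$r$ dominating set, with $r$ part of the input. Problem (ii) is MDS on disk graphs when the two families are equal. It is the hitting set problem when the first family consists of points, and the disk cover problem when the second does. Our oracles come from two known exact algorithms.

\begin{theorem}
\label{thm:exact}
The following can be done deterministically in time $n^{O(\sqrt j)}$.
\begin{enumerate}
\item[(a)] {\rm (Marx and Pilipczuk \cite{MP22})} In an instance of problem (i), find $j$ balls that cover the largest number of clients.
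\item[(b)] {\rm (Marx and Pilipczuk \cite{MP22})} Given a family of connected vertex sets in a planar graph, find $j$ pairwise disjoint members, if they exist.
\item[(c)] {\rm (Bringmann et al.\ \cite{BKPL19})} In an instance of problem (iii), decide whether at most $j$ half-spaces cover all the points.
\end{enumerate}
\end{theorem}

For $j<b=O(1/\eps^2)$, an oracle call costs $n^{O(1/\eps)}$. In case (c) we recover a cover from the decision algorithm as in Corollary~\ref{cor:eptas}. It remains to exhibit planar supports. For balls we use the weighted Voronoi diagram, as Gibson and Pirwani \cite{GP10} did for disks.

\begin{lemma}
\label{lem:balls}
Balls in a planar graph have planar supports.
\end{lemma}

\begin{proof}
We may assume that the graph is connected. Fix a nonempty subfamily, in which the ball $s$ has center $c_s$ and radius $r_s$. The {\em owner} of a vertex $v$ is the ball minimizing $d(v,c_s)-r_s$, with ties broken by a fixed order of the balls. If $s$ owns $v$, then by the triangle inequality it owns every vertex on a shortest path from $v$ to $c_s$. So the vertices owned by $s$, if there are any, form a connected set containing $c_s$. Contract each of these sets to a single vertex. Attach each ball $s$ that owns nothing as a leaf to the owner of $c_s$. The result is a planar graph on the subfamily.

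Let a client $u$ lie in $s$. If $v$ is on a shortest path from $u$ to $c_s$ and $s'$ owns $v$, then
\[
d(u,c_{s'})-r_{s'}\ \le\ d(u,v)+d(v,c_s)-r_s\ =\ d(u,c_s)-r_s\ \le\ 0 .
\]
So all owners along the path contain $u$. They form a walk from the owner of $u$ to the owner of $c_s$, which is $s$ or a neighbor of $s$. Thus the balls containing $u$ induce a connected subgraph.
\end{proof}

\begin{lemma}
\label{lem:half}
Closed half-spaces in $\mathbb{R}^3$ that all avoid the origin have planar supports, with respect to any finite set of points.
\end{lemma}

\begin{proof}
Write each half-space of a subfamily as $\{x:\langle p,x\rangle\ge1\}$ and identify it with the vector $p$. Add four short vectors whose convex hull has the origin in its interior and whose half-spaces contain no input point. By lengthening the vectors slightly and then perturbing them, we may assume general position without changing any incidence.

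Begin with the graph of the convex hull of the vectors. It is a planar triangulation. For each input point $u$, the vertices $p$ with $\langle p,u\rangle\ge1$ induce a connected subgraph, because from any vertex one can walk to the face maximizing $\langle\cdot,u\rangle$ while increasing this function.

Every other vector lies in a tetrahedron spanned by the origin and a triangle $v_1v_2v_3$ of the graph. Among the unplaced vectors in this tetrahedron, take $p=\sum\lambda_iv_i$ with the largest value of $\sigma=\sum\lambda_i$, where $0<\sigma\le1$. Insert $p$ into the triangle and join it to $v_1,v_2,v_3$.

The other unplaced vectors of the old tetrahedron lie in the three new ones. Indeed, such a vector has the form $\alpha p+\beta v_i+\gamma v_j$ with $\alpha,\beta,\gamma\ge0$. The choice of $p$ gives $\alpha\sigma+\beta+\gamma\le\sigma$, and so $\alpha+\beta+\gamma\le1$. We can therefore continue until all vectors are placed.

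Each insertion keeps the graph planar. It also keeps the graph a support, because $\langle p,u\rangle\ge1$ implies $\langle v_i,u\rangle\ge1$ for some $i$. Finally, delete the four added vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom}}

Part (i) follows from Theorem~\ref{thm:main}, Theorem~\ref{thm:exact}(a) and Lemma~\ref{lem:balls}.

We reduce (ii) to (i), as is done for covering points by disks in \cite{MP22}. Draw the segment between every two centers, and let $G$ be the resulting plane graph, with vertices at centers and crossings and with Euclidean edge lengths. The distance in $G$ between two centers equals their Euclidean distance. Let $\rho$ exceed all the radii. For each disk $u$ of the second family, attach a client to its center $c_u$ by a pendant edge of length $\rho-r_u$. For each disk $s$ of the first family, take the ball with center $c_s$ and radius $\rho+r_s$; among concentric balls we need only the largest. The client of $u$ lies in this ball exactly when $\|c_u-c_s\|\le r_u+r_s$.

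When this inequality fails, it fails by at least $2^{-n^{O(1)}}$, as one sees by squaring both sides. We may therefore round the edge lengths down to positive rationals of polynomially many bits without changing any incidence.

For (iii), first try all families of at most four half-spaces. If none is a cover, then by Helly's theorem the half-spaces of an optimal cover do not cover $\mathbb{R}^3$. They thus miss some open cell of the arrangement of all bounding planes. For each of the $O(n^3)$ cells, move the origin into the cell and discard the half-spaces containing it. If the rest still cover the points, apply Theorem~\ref{thm:main} with Theorem~\ref{thm:exact}(c) and Lemma~\ref{lem:half}. For at least one cell the optimum is unchanged, so the smallest cover found has the required size. \qed

\section{The Independent Set Case}
\label{sec:pack}

A family $\Obj$ of $n$ {\em pseudo-disks} consists of closed Jordan regions in general position, any two of whose boundaries cross at most twice. We assume that their arrangement is given. A subfamily is {\em independent} if its members are pairwise disjoint.

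\begin{theorem}
\label{thm:pack}
An independent subfamily of $\Obj$ whose size is at least $1-\eps$ times the maximum can be found deterministically in time $(\ref{eq:time})$.
\end{theorem}

As in \cite{CH12}, we first discard every region that contains another, which does not change the optimum. We use two known facts.
\begin{enumerate}
\item[(P1)] The intersection graph of the union of two independent subfamilies is planar \cite{CH12}.
\item[(P2)] For $B'\subseteq\Obj$, join two members of $B'$ if some region of $\Obj$ meets these two and no other member of $B'$. The resulting graph is planar \cite{Kes20,RR20}.
\end{enumerate}
Here (P2) makes the link graph sparse from the start. However, we cannot simply set aside its vertices of high degree, since one of them may block many regions of the optimum. Instead we allow an exchange to consist of three pieces.

\paragraph{Local Search.}
Let $\eta=\eps/44$, $b=\lceil c_1^2/\eta^2\rceil$ and $\Delta=\lceil 48b/\eta\rceil$. Let $B$ be the current independent family, initially empty. For $o\in\Obj\setminus B$, let $N(o)$ be the set of members of $B$ that meet $o$. The graph $L$ on $B$ joins two members if both lie in some $N(o)$ of size at most $2b$. Let $F$ be its set of vertices of degree more than $\Delta$.

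Call $X\subseteq B$ {\em basic} if $|X|\le2b$ and one of the following holds:
\begin{itemize}
\item $X=N(o)$ for some $o\in\Obj\setminus B$;
\item $X$ contains a nonempty connected set $X_0$ of $L-F$, and every member of $X\setminus X_0$ has an $L$-neighbor in $X_0$.
\end{itemize}
For each union $X$ of at most three basic sets, we look for $|X|+1$ pairwise disjoint regions that avoid $B\setminus X$. If they exist, we exchange $X$ for them and start again. Otherwise we return $B$.

\begin{lemma}
\label{lem:high}
$|F|\le\eta|B|$.
\end{lemma}

\begin{proof}
Sample each member of $B$ with probability $p=1/(4b)$. An edge of $L$ becomes an edge of the graph in (P2) for the sample with probability at least $p^2(1-p)^{2b}\ge p^2/2$. Hence $|E(L)|\,p^2/2\le 3p|B|$, and so $|E(L)|\le24b|B|$. This gives $|F|\le 48b|B|/\Delta\le\eta|B|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pack}}

Let $B$ be the family returned and $R$ a largest independent family. Let $H$ be the intersection graph of the {\em red} regions $R\setminus B$ and the {\em blue} regions $B\setminus R$. It is bipartite, it is planar by (P1), and it has at most $2|R|$ vertices. No red region meets a member of $R\cap B$.

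Apply Theorem~\ref{thm:division} to $H$ and let $Z=\bigcup_i\partial V_i$. Let $T$ be the set of blue vertices in $Z\cup F$. Then $|Z|\le2\eta|R|$, and $|T|\le3\eta|R|$ by Lemma~\ref{lem:high}. Every component $K$ of $H-(Z\cup T)$ has at most $b$ vertices. Let $T_K$ be the set of its neighbors in $T$, and let $g(K)=|K\cap R|-|K\cap B|$ be its {\em gain}. Then
\begin{equation}\label{eq:gain}
|R|-|B|\ \le\ |Z|+\sum_K g(K).
\end{equation}

Put $X_K=(K\cap B)\cup T_K$. Every red $o\in K$ has $N(o)\subseteq X_K$. We claim that $X_K$ is basic whenever $|T_K|\le b$. In that case $|X_K|\le2b$, so $N(o)$ is a clique of $L$ for each red $o\in K$. If $K$ is a single red vertex $o$, then $X_K=N(o)$. Otherwise $K\cap B$ is a nonempty connected set of $L-F$. Every red vertex of $K$ then has a neighbor in $K\cap B$, so every member of $T_K$ has an $L$-neighbor there. This proves the claim.

Since the algorithm has stopped, we obtain two bounds.
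\begin{enumerate}
\item Every component has $g(K)\le|T_K|$. This is clear if $|T_K|>b$. Otherwise, a larger gain would let us exchange $X_K$ for $K\cap R$.
\item For each $T'\subseteq T$ with $|T'|\le2$, the components with $T_K=T'$ have total gain at most $2$. Otherwise at most three of them have total gain at least $3>|T'|$, and we could exchange the union of their sets $X_K$ for their red vertices.
\end{enumerate}

Contracting each component gives a planar bipartite graph between the components and $T$. Suppose that $r$ components have $|T_K|\ge3$, and let $S$ be the sum of $|T_K|$ over them. Then $3r\le S\le2(r+|T|)$, so $S\le6|T|$. By the first bound, these components have total gain at most $6|T|$, and those with $T_K=\emptyset$ have no positive gain.

The distinct sets $T_K$ of size two are the edges of a planar graph on $T$. So there are at most $4|T|$ distinct sets $T_K$ of size one or two. By the second bound, their components have total gain at most $8|T|$. Now (\ref{eq:gain}) gives
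\[
|R|-|B|\ \le\ 2\eta|R|+14\cdot3\eta|R|\ =\ \eps|R| .
\]

\paragraph{Running Time.}
There are at most $n$ exchanges. The number of basic sets is at most $n+n\Delta^{4b}(2b\Delta+1)^{2b}=2^{O(b\log b)}n$. Each pseudo-disk is a connected set of vertices in the dual graph of the arrangement, and two regions meet exactly when these sets do. So Theorem~\ref{thm:exact}(b), with $j\le6b+1$, tests each union of basic sets in time $n^{O(1/\eps)}$. The total is (\ref{eq:time}). \qed

\section{Concluding Remarks and Open Questions}
The exchanges we perform are as large as those of ordinary local search, in line with \cite{JM18}. The saving comes entirely from how they are found. The factor $2^{O(\eps^{-2}\log(2/\eps))}$ in (\ref{eq:time}) is the cost of listing connected sets in the link graph. We do not know how to remove it when $\eps$ is much smaller than $\log\log n/\log n$.

Theorem~\ref{thm:main} also applies to covering, hitting and domination for pseudo-disks, since these systems have planar supports \cite{RR20}. For each of these problems, an exact algorithm running in time $g(j)\,n^{O(\sqrt j)}$ would give the exponent $O(1/\eps)$ at once.

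Finally, our results are for unit costs. With arbitrary weights an improving exchange may need to trade one heavy disk for very many light ones, so an oracle for small covers no longer suffices for our argument. Does weighted dominating set in disk graphs have an approximation scheme with exponent $O(1/\eps)$?

\end{document}
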